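\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\begin{document}

\title{Exact $N00N$ states at linear cost\\ for metrology, sensing and imaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $N00N$ states reach the Heisenberg limit in interferometry and beat the Rayleigh limit in lithography, but they are hard to make. Known linear-optical sources either approximate them or herald them with a probability that falls faster than any power of $N$. In this paper, we prove that ideal linear optics with photon counting and feed-forward prepares the exact $N00N$ state from $O(N)$ single photons, which is optimal up to a constant factor. One source consumes on average at most $64N+O(1)$ Bell pairs. Its main ingredient also turns $5N$ single photons into an $N$-photon Fock state, with exponentially small failure probability. A second source uses $O(N)$ components and three rounds of feed-forward, however large $N$ is, and delivers an exact $N00N$ state of known size at least $N$. With no feed-forward, every circuit fed with single photons has an exponentially small success probability.
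\end{abstract}

\section{Introduction}

Many sensors work by converting a quantity of interest into an optical phase. With $N$ photons of classical light, the error in that phase scales as $1/\sqrt N$, the shot-noise limit. Nonclassical light can do better~\cite{Ca81}. The best known example is the two-mode state
\begin{equation}
\label{noon}
|N::0\rangle=\frac{1}{\sqrt2}\left(|N,0\rangle+|0,N\rangle\right),
\end{equation}
called the $N00N$ state. It attains the Heisenberg limit $1/N$~\cite{BIWH96} and writes fringes $N$ times finer than classical ones~\cite{Boto00}.

Dowling and Seshadreesan~\cite{DS14} reviewed the technologies built on these states. The source at the center of their account mixes coherent light with squeezed vacuum, as proposed by Hofmann and Ono~\cite{HO07} and realized by Afek et al.~\cite{AAS10}. The $N$-photon component of its output has a $N00N$ fidelity above $0.92$, which tends to $0.943$ for large $N$. That component is selected only when the light is detected.

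Exact $N00N$ states can be heralded by detecting some of the outputs of a fixed interferometer~\cite{KLD02,Fi02,ZPM02,PW03,Forbes25}. The scheme of Pryde and White~\cite{PW03} uses $N$ single photons and succeeds with probability $2N!/N^N$. Recently, Armezzani et al.~\cite{Arm26} found the best general family known to us. It uses multiphoton Fock inputs and improves exponentially on~\cite{PW03}, but its success probability still falls faster than any power of $N$. Other proposals add photons in a nonlinear crystal~\cite{MK09} or use atoms in cavities~\cite{KD07}.

Feed-forward makes linear-optical quantum computing efficient~\cite{KLM01}, and Cable and Dowling~\cite{CD07} argued that it should help here too. Their scheme is the closest predecessor of ours. It measures the relative phase of two large Fock states, and converts them with high probability into an approximate $N00N$ state of random size. The reported average fidelities range from $0.87$ to $0.98$. The large Fock states must themselves be supplied. Their synthesis from single photons was studied by Cable~\cite{Cab06} and by Motes et al.~\cite{Motes16}, whose recycling strategies have a polynomial cost: about $N^{4.4}$ by an analytic estimate, and about $N^{2.8}$ in their best simulations.

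In this paper, we obtain unit fidelity and linear cost together, starting from single photons. Passive optics creates no photons, so no source can use fewer than $N$. For ideal components, we prove the following.
\begin{enumerate}
\item[(i)] With probability at least $1-e^{-cN}$, $5N$ single photons can be converted into the Fock state $|N\rangle$, and a Greenberger-Horne-Zeilinger (GHZ) state of $5N$ photons can be converted into (\ref{noon}). Both outputs are exact and heralded.
\item[(ii)] The state (\ref{noon}) can be prepared with certainty from an expected number of Bell pairs that is at most $64N+O(1)$, and at most $256N$ for every $N$. For large $N$, fewer than $400N$ single photons suffice on average.
\item[(iii)] A circuit with $O(N)$ single photons, $O(N)$ components and three rounds of feed-forward yields, with probability $1-O(e^{-cN})$, an exact $N00N$ state whose sign and photon number $N'\geq N$ are heralded. A prescribed $N$ is reached with $O(\log\log N)$ rounds and $O(N)$ photons on average.
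\end{enumerate}
Here and below, $c$ denotes a positive constant independent of $N$, whose value may change between occurrences.

Section~\ref{basic} sets up the model, shows that feed-forward is necessary, and reduces the preparation of $N00N$ states to that of Fock states. Section~\ref{linear} derives (i) and (ii), and Section~\ref{parallel} derives (iii). Section~\ref{tech} turns to applications and photon loss, and Section~\ref{disc} closes with a summary and the limitations of the results.

\section{Basic Concepts}
\label{basic}

We first collect the tools that both sources use.

\subsection{Linear optics with feed-forward}

We allow beamsplitters, phase shifters, wave plates, switches, delay lines and number-resolving detectors. All are lossless, and the photons are indistinguishable. In one \emph{round of feed-forward}, the counts obtained so far determine the settings of the next part of the circuit. The cost of a source includes every photon it consumes, also in failed attempts.

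A pure state of $K$ photons can be written as $f(\hat a^\dagger)|0\rangle$, where $f$ is a homogeneous polynomial of degree $K$ in the creation operators of the modes. An annihilation operator acts on $f$ as a derivative. We will also use the identity
\begin{equation}
\label{gen}
\langle\psi|z^{\hat a^\dagger\hat a}|\psi\rangle=\sum_{k\geq0}\frac{(z-1)^k}{k!}\,\|\hat a^k\psi\|^2 .
\end{equation}

\subsection{Heralding without feed-forward}
\label{static}

Consider a fixed interferometer fed with any number of Fock states $|n_j\rangle$, where $n_j\leq m$. An output mode has the form $\hat a=\sum_ju_j\hat a_j$ with $\sum_j|u_j|^2=1$. The terms in the multinomial expansion of $\hat a^k\psi$ are orthogonal, so
\begin{align}
\|\hat a^k\psi\|^2&\leq\sum_{k_1+k_2+\dots=k}\Big(\frac{k!}{\prod_jk_j!}\Big)^2\prod_j\big(m|u_j|^2\big)^{k_j}\nonumber\\
&\leq k!\,m^k .
\end{align}
By (\ref{gen}), the mode holds at least $N$ photons with probability at most $z^{-N}/[1-m(z-1)]$, for $1\leq z<1+1/m$. For $N\geq m$ we take $z=(m+1)N/[m(N+1)]$.

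Suppose that a measurement of the other modes heralds, with probability $p$, a state of two designated modes whose fidelity with a $N00N$ state of at least $N$ photons is $F$. Then $pF$ is at most the probability that one of the two modes holds $N$ or more photons, and hence
\begin{equation}
\label{nogo}
pF\leq\frac{2e(N+1)}{m+1}\Big(\frac{m}{m+1}\Big)^N .
\end{equation}
For single photons this reads $pF\leq e(N+1)2^{-N}$, however many are supplied.

\subsection{From Fock states to $N00N$ states}
\label{doubling}

Now give each spatial mode two polarizations, $H$ and $V$. To a normalized state $f$ of $K\geq1$ photons and a sign $s=\pm1$, associate the state
\begin{equation}
\label{double}
|f;s\rangle=\frac{1}{\sqrt2}\left[f(\hat a_H^\dagger)+s\,f(\hat a_V^\dagger)\right]|0\rangle .
\end{equation}
If $f$ describes $T$ single photons in separate modes, this is the GHZ state $(|H\rangle^{\otimes T}+s|V\rangle^{\otimes T})/\sqrt2$. If $f$ describes $N$ photons in one mode, it is a polarization $N00N$ state. A polarizing beamsplitter, and a phase shift $\pi/N$ in one arm when $s=-1$, turn the latter into (\ref{noon}).

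Take any adaptive circuit that acts on $f$, with vacuum in its unused inputs. Its \emph{doubled} version applies the same optics to both polarizations. Each detector is replaced by two, which count the diagonal polarizations $\hat a_\pm=(\hat a_H\pm\hat a_V)/\sqrt2$, and the controller is given only the total $k=k_++k_-$.

The optics preserves the form (\ref{double}). For a detection in mode $j$, write $f=\sum_k(\hat a_j^\dagger)^kf_k/\sqrt{k!}$, where $f_k$ involves only the other modes. The original circuit finds $k$ with probability $\|f_k\|^2$ and leaves the unnormalized state $f_k$. In the doubled circuit, the binomial theorem gives
\begin{equation}
\label{rule}
\langle k_+,k_-|f;s\rangle=\sqrt{2^{-k}\binom{k}{k_-}}\;\big|f_k;(-1)^{k_-}s\big\rangle .
\end{equation}
For $k<K$ the two terms of $|f_k;\pm s\rangle$ are orthogonal. Summing over $k_-$ then shows that the total $k$ again has probability $\|f_k\|^2$. The same holds for $k=K$ by normalization.

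By induction, the two circuits have the same statistics. As long as a photon remains, the doubled circuit holds the doubled state, with a known sign. Thus \emph{any circuit that converts $T$ single photons into $|N\rangle$ converts, when doubled, a $T$-photon GHZ state into an exact $N00N$ state, with the same probability.} The circuit may lose many photons to its detectors along the way, since each one only affects the sign.

\subsection{Fusion of GHZ states}
\label{fusion}

GHZ states can be grown at linear cost with the fusion gates of Browne and Rudolph~\cite{BR05}, which also rely on diagonal detection to hide the polarization. We recall this known construction in order to fix a constant. Each gate acts on one photon from each of two GHZ states, of sizes $j,k\geq2$.

The type-I gate yields a GHZ state of size $j+k-1$ with probability $1/2$. A three-photon GHZ state therefore costs $4$ Bell pairs on average, and a five-photon one costs $16$.

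For the type-II gate, we mix the two photons on a 50:50 beamsplitter and count them in the diagonal basis. Let $X$ exchange $H$ and $V$, and let $Z=\pm1$ distinguish them. The gate measures $X\otimes X$. For the outcome $-1$ it also measures $Z\otimes Z$, which joins the two states into one of size $j+k-2$, up to known polarization flips and signs. For the outcome $+1$ it measures each $X$ separately, which leaves GHZ states of sizes $j-1$ and $k-1$. The two outcomes are equally likely.

To enlarge a GHZ state of at least four photons, we try up to three times to join it to one fresh five-photon state. The size changes by $3$, $1$, $-1$ or $-3$ with probabilities $\frac12$, $\frac14$, $\frac18$ and $\frac18$, so the mean gain is $5/4$. A state of fewer than four photons is simply replaced by the fresh one, which gains more.

We start with five photons and stop once the size is at least $T\geq5$, at which point it is at most $T+2$. By optional stopping, the expected number of five-photon states used is at most $1+\frac45(T-3)<\frac45T$. Surplus photons are removed by diagonal detection. The expected number of Bell pairs is therefore
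\begin{equation}
\label{ghzcost}
C_{\rm GHZ}(T)\leq\tfrac{64}{5}\,T .
\end{equation}

\section{$N00N$ states at linear cost}
\label{linear}

It remains to build a Fock state at linear cost. If $|n\rangle$ and $|1\rangle$ meet on a beamsplitter, with $n\geq1$, neither output has a mean photon number above $n$. We now show that an adaptive measurement raises this mean by a constant amount.

\subsection{Adding a photon to a Fock state}

Let a storage mode $\hat a$ hold $n\geq1$ photons, and let $\hat b$ hold one. Put
\begin{equation}
q=\frac1{2n},\qquad\lambda=\sqrt q,\qquad W=1+q .
\end{equation}
A beamsplitter produces a bright mode $\hat c=(\hat a-\lambda\hat b)/\sqrt W$ and a dim mode $\hat d=(\lambda\hat a+\hat b)/\sqrt W$. In terms of $x=\hat c^\dagger$ and $y=\hat d^\dagger$, the state is
\begin{equation}
\psi(x,y)=\frac{(x+\lambda y)^n(y-\lambda x)}{\sqrt{n!\,W^{n+1}}},
\end{equation}
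and $\langle\hat d^\dagger\hat d\rangle=(nq+1)/W=3/(2W)$.

The dim mode passes a chain of $L$ taps, each of which sends a fraction $1/L$ of its original intensity to a detector. If the first nonzero count is exactly one photon, we stop tapping. We then mix what is left of the dim mode with the bright mode, count one output $\hat d'$ specified below, and store the other. In every other case we count the whole dim mode and store the bright one. Gradual detection of this kind is used in the Dolinar receiver~\cite{Dol73} and in the ``bleeding'' technique for Bell pairs~\cite{Bart21}.

Only one mode is left unmeasured. It is therefore in the Fock state $|n+1-J\rangle$, where $J$ is the total count. Our task is to bound the mean of $J$.

Suppose that we stop at tap $l$, so that a fraction $t=1-l/L$ of the dim mode is untapped. The unnormalized conditional state is $\phi_t/\sqrt L$, where $\phi_t=(\partial_y\psi)(x,\sqrt t\,y)$. With $\nu=\lambda\sqrt t$ and $nq=1/2$, we find
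\begin{equation}
\phi_t=\frac{(x+\nu y)^{n-1}\left[\frac12x+(n+1)\nu y\right]}{\sqrt{n!\,W^{n+1}}} .
\end{equation}
Keep the name $\hat d$ for the untapped remainder, put $w=1+\nu^2=1+qt$, and introduce the modes
\begin{equation}
\hat u=\frac{\hat c+\nu\hat d}{\sqrt w},\qquad\hat v=\frac{\hat d-\nu\hat c}{\sqrt w}.
\end{equation}
Since $n+\frac12=nW$ and $n\nu^2=t/2$, the state in their Fock basis is
\begin{equation}
\label{phit}
\phi_t=\sqrt{\frac{w^{n-2}}{W^{n+1}}}\left(A|n,0\rangle+W\sqrt{\tfrac t2}\,|n-1,1\rangle\right),
\end{equation}
where $A=(1+t)/2+qt$.

Had we continued tapping, we would have counted $\hat d=(\hat v+\nu\hat u)/\sqrt w$. We count instead its mirror image
\begin{equation}
\hat d'=(\hat v-\nu\hat u)/\sqrt w .
\end{equation}
The two number operators differ by $2\nu(\hat u^\dagger\hat v+\hat v^\dagger\hat u)/w$, so (\ref{phit}) gives
\begin{equation}
g(t)\equiv\langle\phi_t|\hat d^\dagger\hat d-\hat d'^\dagger\hat d'|\phi_t\rangle=\frac{2tA}{w^3}\Big(\frac wW\Big)^n .
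\end{equation}
Counting the whole dim mode in every case would give the mean $3/(2W)$. Our procedure differs from that only when it stops tapping. Hence, exactly,
\begin{equation}
\label{EJ}
\operatorname{E}[J]=\frac{3}{2W}-\frac1L\sum_{j=0}^{L-1}g(j/L).
\end{equation}

For $0\leq t\leq1$ we have $A\geq w(1+t)/2$ and $w\leq W$. Bernoulli's inequality gives
\begin{equation}
\Big(\frac wW\Big)^n=\Big(1-\frac{q(1-t)}{W}\Big)^n\geq\frac{1+t}{2}.
\end{equation}
Therefore $g(t)\geq t(1+t)^2/(2W^2)$. Summing this cubic yields $\operatorname{E}[J]\leq3/(2W)-G/W^2$, where
\begin{equation}
G=\frac{17}{24}-\frac1L+\frac{7}{24L^2}.
\end{equation}
Because $G<3/4$, the bound is an increasing function of $1/W$ on $[0,1]$, and so it is at most $3/2-G$. The stored photon number changes by $1-J$, and we conclude that
\begin{equation}
\label{drift}
\operatorname{E}[1-J]\geq\frac5{24}-\frac1L\qquad\text{for every }n .
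\end{equation}
This covers $n=0$ as well, where we just store the incoming photon and $J=0$. Five taps already give a positive gain. From now on we fix $L=128$, so that the gain is at least $\mu=77/384>1/5$.

\subsection{Growing the Fock state}

Starting from an empty storage mode, we add photons one after another. The stored number performs a random walk that rises by at most one per step. It cannot skip $N$, and we stop when it arrives there.

To see how reliably it arrives, we bound the tail of $J$. Consider a normalized state $\chi$ with at most $n$ photons in a mode $\hat a_1$ and at most one in an orthogonal mode $\hat a_2$. Let $\hat o=\alpha\hat a_1+\beta\hat a_2$ be a mode with $|\alpha|^2\leq1/(2n)$. Only two terms of $\hat o^k\chi$ survive, and $\|\hat o^k\chi\|\leq2^{-k/2}(1+\sqrt2k)$. By (\ref{gen}),
\begin{equation}
\langle\chi|2^{\hat o^\dagger\hat o}|\chi\rangle\leq\sqrt e\,\big(\tfrac52+\sqrt2\big)<7 .
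\end{equation}
This applies to $\hat d$ in the state $\psi$, and to $\hat d'$ in the normalized state (\ref{phit}). In the second case one photon has already been counted. Adding the two cases gives $\operatorname{E}[2^J]\leq7+2\cdot7=21$.

Taylor's theorem now gives, for $0\leq h\leq1/2$,
\begin{equation}
\operatorname{E}\big[e^{h(J-4/5)}\big]\leq1-h\big(\mu-\tfrac15\big)+Ch^2,
\end{equation}
with $C$ independent of $n$. For a small fixed $h$, the right side is a constant $\rho<1$. If the walk has not reached $N$ after $5N$ steps, then $\sum_{i=1}^{5N}(J_i-4/5)>0$. Conditioning step by step and applying Markov's inequality, we obtain
\begin{equation}
\label{fail}
\Pr[\,5N\text{ photons do not suffice}\,]\leq\rho^{5N}=e^{-cN}.
\end{equation}
Any unused photons are sent to detectors. Together with Section~\ref{doubling}, this proves (i).

\subsection{The complete source}
\label{complete}

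The source grows a GHZ state of $5N$ photons, runs the doubled circuit on it, and starts again if the walk does not arrive. By (\ref{ghzcost}) and (\ref{fail}), the expected number of Bell pairs per $N00N$ state is
\begin{equation}
\label{main}
C_{N00N}\leq\frac{64N}{1-e^{-cN}}=64N+O(1).
\end{equation}
For a fully explicit bound, note that by (\ref{drift}) and optional stopping the walk takes at most $5N$ steps on average. A GHZ state of $10N$ photons then suffices with probability at least $1/2$, which gives $256N$ Bell pairs for every $N$.

Four single photons yield a heralded Bell pair with probability $3/16$~\cite{Zhang08}, and with probability approaching $2/3$ when bleeding is used~\cite{Bart21}. Any value above $0.64$ brings (\ref{main}) below $400N$ single photons for large $N$. This proves (ii).

\section{$N00N$ states with three rounds of feed-forward}
\label{parallel}

The source above stores its light for $O(N)$ rounds. We now describe a parallel source. It entangles many pulses of fixed size, measures all their relative phases at once, and merges them in a single interferometer.

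The pulses sit at the $M$ vertices of an expander graph. For every perfect square $M$, the Margulis-Gabber-Galil multigraph is $8$-regular and has second eigenvalue at most $5\sqrt2$~\cite[Thm.~8.2]{HLW06}. After its loops are deleted it has at most $4M$ edges, and every $v\in\mathbb C^M$ with mean entry $\langle v\rangle$ satisfies
\begin{equation}
\label{gap}
\sum_{\text{edges }ij}|v_i-v_j|^2\geq\gamma\sum_j|v_j-\langle v\rangle|^2,\quad\gamma=8-5\sqrt2 .
\end{equation}
The construction has four constants, none of which depends on $M$. We choose first a small $\epsilon$, then large integers $n$ and $r$, and finally a large integer $R$.

\subsection{Entangling the pulses}

A \emph{block} is an $n$-photon pulse entangled with $8r$ single photons,
\begin{equation}
\frac1{\sqrt2}\left(|n\rangle_H|H\rangle^{\otimes8r}+|n\rangle_V|V\rangle^{\otimes8r}\right).
\end{equation}
Section~\ref{linear} prepares it from single photons if $8r$ additional GHZ photons are left untouched. Freeze the settings of that procedure along one successful measurement record. The result is a fixed finite circuit that heralds a block with nonzero probability.

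At each vertex we run $R$ copies of this circuit. The \emph{first round} of feed-forward switches out a successful copy, if there is one. Along each edge we then perform $r$ type-II fusions in parallel, and single photons without a partner are detected diagonally. As in percolation schemes for cluster states~\cite{KRE07}, we call an edge open if one of its fusions succeeds, and closed otherwise. Let $S$ be the largest component connected by open edges.

The pulses are unmeasured, so the values of $X$ on the single photons are independent and uniform. Edges between two blocks are thus closed independently, with probability $2^{-r}$. Vertices lack a block independently, with a probability that vanishes as $R$ grows. By the Chernoff bound, for large $r$ and $R$ at most $\gamma\epsilon^2M/32$ edges are closed, except with probability $O(e^{-cM})$.

Apply (\ref{gap}) to the indicator vector of a component $U$. At least $\gamma|U|(1-|S|/M)$ edges leave $U$, and all are closed. Summing over the components counts each closed edge at most twice, so
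\begin{equation}
M-|S|\leq\epsilon^2M/16 .
\end{equation}
In particular, at most $\epsilon^2M/2$ edges have an end outside $S$.

The measured values of $Z\otimes Z$ fix the relative polarizations of the pulses in $S$. The measured values of $X$ and $X\otimes X$ fix their joint parity under the exchange of $H$ and $V$. The \emph{second round} of feed-forward aligns these polarizations and discards the pulses outside $S$. What remains is exactly $|f;s\rangle$, where $f$ describes $|n\rangle^{\otimes|S|}$. By Section~\ref{doubling}, we need only show how to merge this product of Fock states with one more round.

\subsection{Measuring the relative phases}

We tap half of each pulse and divide the tapped light into $16$ equal parts, two for each edge. Fix an orientation of the edges. On an edge $ij$ inside $S$, one pair of parts is mixed into the modes $(\hat a_i\pm\hat a_j)/\sqrt2$, giving counts $k_1,k_2$. The other pair is mixed into $(\hat a_i\pm\mathrm i\hat a_j)/\sqrt2$, giving $k_3,k_4$. Unpaired parts are counted directly.

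Let $z_{ij}$ be the phase factor of $k_1-k_2+\mathrm i(k_3-k_4)$. Set $z_{ij}=1$ if this number vanishes or the edge is not inside $S$. The controller finds a unit vector $v\in\mathbb C^M$ that minimizes
\begin{equation}
Q(v)=\sum_{\text{edges }ij}|v_i-z_{ij}v_j|^2 .
\end{equation}
This is the eigenvector method for angular synchronization~\cite{Sin11,BSS13}, and it takes polynomial time.

It is convenient to analyze coherent inputs first. Let pulse $j\in S$ have amplitude $\sqrt n\,\omega_j$ with $|\omega_j|=1$, and put $\omega_j=1$ outside $S$. All counts are then independent Poisson variables, with means
\begin{equation}
\tfrac n{32}\big(1\pm\operatorname{Re}\omega_i\omega_j^*\big),\qquad\tfrac n{32}\big(1\pm\operatorname{Im}\omega_i\omega_j^*\big).
\end{equation}
Call an edge bad if it is not inside $S$, or if $|z_{ij}-\omega_i\omega_j^*|>\epsilon$. An edge inside $S$ can be bad only if one of its counts deviates from its mean by more than $\epsilon n/128$. This has probability at most $8e^{-\kappa n}$, where $\kappa>0$ depends only on $\epsilon$. For large $n$, a union bound over sets of edges shows that at most $\epsilon^2M$ edges are bad in all, except with probability
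\begin{equation}
\label{p1}
p_1\leq2^{4M}\left(8e^{-\kappa n}\right)^{\epsilon^2M/2}.
\end{equation}

Suppose that at most $\epsilon^2M$ edges are bad. Then
\begin{equation}
Q(v)\leq Q(\omega/\sqrt M)\leq8\epsilon^2 .
\end{equation}
Since $\big||v_i|-|v_j|\big|\leq|v_i-z_{ij}v_j|$, (\ref{gap}) places the vector of moduli $|v_j|$ within a distance $\epsilon\sqrt{8/\gamma}$ of a constant vector, whose entries are at most $1/\sqrt M$. Let $B$ be the set of ends of bad edges. It contains every vertex outside $S$, and $|B|\leq2\epsilon^2M$. The restriction of $v$ to $B$ therefore obeys
\begin{equation}
\|v_B\|\leq\epsilon\sqrt2+\epsilon\sqrt{8/\gamma}\leq5\epsilon .
\end{equation}
Next, put $v_j'=\omega_j^*v_j$, so that
\begin{equation}
|v_i'-v_j'|\leq|v_i-z_{ij}v_j|+|z_{ij}-\omega_i\omega_j^*|\,|v_j| .
\end{equation}
The squares of the last term sum over the edges to at most $8\epsilon^2+32\|v_B\|^2$. A second use of (\ref{gap}) gives
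\begin{equation}
1-\frac1M\Big|\sum_jv_j'\Big|^2=\sum_j|v_j'-\langle v'\rangle|^2=O(\epsilon^2).
\end{equation}
Omitting the vertices outside $S$ changes $\sum_jv_j'$ by at most $\sqrt{|B|}\,\|v_B\|=O(\epsilon^2)\sqrt M$. The implied constants are absolute, so we can fix $\epsilon$ small enough that
\begin{equation}
\label{overlap}
\Big|\sum_{j\in S}v_j^*\omega_j\Big|^2\geq\frac M2 .
\end{equation}

\subsection{Merging the pulses}

The \emph{third round} of feed-forward sets a binary tree of $M-1$ beamsplitters with phase shifters. The tree acts on the untapped halves $\hat a_j$ of the pulses. It sends the mode $\sum_{j\in S}v_j^*\hat a_j/\|v_S\|$ to the output, and all orthogonal modes to detectors. (If $v_S=0$, any setting is used.)

For coherent inputs, the untapped light is unaffected by the earlier counts. When (\ref{overlap}) holds, the output is coherent with mean photon number at least $nM/4$. It then contains fewer than $nM/8$ photons with probability $p_2\leq e^{-nM/32}$. The bounds on $p_1$ and $p_2$ hold for all phases $\omega_j$.

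We now return to Fock inputs. A coherent state of random phase is a Poisson mixture of Fock states, a fact that underlies the theory of measurement-induced relative phase~\cite{Mol97,Cab06}. The weight of $|n\rangle$ in the mixture of mean $n$ is $P_n=e^{-n}n^n/n!\geq1/(e\sqrt n)$. Hence
\begin{equation}
\label{dom}
|n\rangle\langle n|\leq e\sqrt n\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\sqrt ne^{\mathrm i\theta}\rangle\langle\sqrt ne^{\mathrm i\theta}| .
\end{equation}
We use this inequality in the manner of the postselection technique~\cite{CKR09}. For a given $S$, the event that the output has fewer than $nM/8$ photons is represented by a positive operator on the input. By (\ref{dom}), its probability for $|n\rangle^{\otimes|S|}$ is at most
\begin{equation}
(e\sqrt n)^M\left[2^{4M}\left(8e^{-\kappa n}\right)^{\epsilon^2M/2}+e^{-nM/32}\right].
\end{equation}
The exponent of the prefactor grows as $M\log n$, while the exponents in the bracket decrease as $-Mn$. For a large enough constant $n$, the whole expression is at most $e^{-M}$.

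Let $M$ be the smallest square that is at least $\max(4,8N/n)$. All modes but the output are counted, so the output is a Fock state of known size $N'$. We have shown that $N'\geq N$ except with probability $O(e^{-cN})$. The doubled circuit delivers an exact $N00N$ state of that size, with a known sign. It has a bounded number of photons and components per vertex, and its optical depth is $O(\log N)$. This proves the first part of (iii).

\subsection{Trimming to a prescribed size}

Surplus photons can be removed with a monitored tap, as is known for Fock states~\cite{Motes16}. By (\ref{rule}), the doubled tap keeps a $N00N$ state exact.

Suppose that the state has $N+D$ photons. While $D>4096$, we use the reflectivity $(D-D^{2/3})/(N+D)$. The count has variance at most $D$. By Chebyshev's inequality, the new surplus lies between $0$ and $2D^{2/3}\leq D/8$, except with probability $D^{-1/3}$. Thus $O(\log\log N)$ taps bring the surplus to $4096$ or below, with total failure probability at most $\sum_{i\geq0}(4096\cdot8^i)^{-1/3}=1/8$.

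If $D>0$ remains, a last tap of reflectivity $D/(N+D)$ removes exactly $D$ photons with probability $P_DP_N/P_{N+D}$. This is at least $P_D\geq1/(64e)$, because $P_k$ decreases with $k$. The whole procedure therefore succeeds with a probability bounded below by a constant for large $N$. Repeating it until it succeeds completes the proof of (iii).

\section{Quantum technologies with exact $N00N$ states}
\label{tech}

We now look at what these sources imply for the applications reviewed in~\cite{DS14}.

\subsection{Quantum metrology and sensing}

The state (\ref{noon}) has quantum Fisher information $N^2$. By (ii), this amounts for large $N$ to at least $N/400$ per photon consumed, against the shot-noise value of one. Heisenberg scaling thus survives when every ancilla and every failed attempt is charged to the measurement. For exact $N00N$ states heralded from single photons without feed-forward, (\ref{nogo}) shows that the same figure tends to zero. Two runs of the Fock-state circuit also give the Holland-Burnett input $|N\rangle|N\rangle$~\cite{HB93} from $10N$ single photons.

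\subsection{Quantum imaging and lithography}

A GHZ state spread over $N$ separate pulses has the same phase sensitivity as a $N00N$ state. Lithography by $N$-photon absorption~\cite{Boto00}, however, needs the photons to arrive together in one pair of modes. Result (i) shows that bringing them together costs at most a factor of five in photon number, and nothing in fidelity.

\subsection{Photon loss}

Suppose that each layer of a circuit, including its delay lines, loses each photon with probability at most $\ell$. On states of at most $K$ photons, such a layer differs from the ideal one by $O(\ell K)$ in trace distance. These errors at worst add. The output of the parallel source, together with its heralding record, is therefore within $O(\ell N\log N)$ of the ideal one. For comparison, a perfect $N00N$ state has fidelity $(1-\ell)^N$ after a single layer with loss $\ell$. The loss per layer that the source tolerates is thus within a factor $O(\log N)$ of what the state itself demands.

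\section{Discussion}
\label{disc}

We showed that the cost of an exact $N00N$ state in linear optics with feed-forward is $\Theta(N)$ single photons. A circuit that concentrates single photons into one mode also concentrates a GHZ state into a $N00N$ state, provided that its detectors hide the polarization. We gave two such circuits with linear cost. One adds photons one at a time, with a mean gain above $1/5$ per step. The other merges all its pulses at once, and leads to a source with three rounds of feed-forward.

These results concern scaling, and we have not optimized the constants. Even the bound of $256N$ Bell pairs, each made with probability $3/16$, is below the average photon cost of~\cite{PW03} for $N\geq12$. At the sizes of present experiments, however, compact fixed circuits such as those of~\cite{Arm26} remain far cheaper. The constants of the parallel source are very large, so it shows what is possible in principle and is not a practical design. We did not treat partial distinguishability, or the extra storage loss caused by a slow controller.

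Several questions remain open. We do not know whether one or two rounds of feed-forward suffice, or how far the factor of five in (i) can be lowered. The bound (\ref{nogo}) does not cover bright squeezed inputs. Finally, the rule (\ref{rule}) relies on all the photons in a branch sharing one polarization. Preparing the more loss-tolerant $mm'$ states~\cite{HWD08} at linear cost appears to need a further idea.

\end{document}
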